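\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amssymb,upref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calH}{{\mathcal H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\trind}{trindex}
\DeclareMathOperator*{\nlim}{n-lim}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Averages of Projections]{Averages of Projections and the
Index Formula for Krein's Spectral Shift Function}
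\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gesztesy and Makarov which
expresses Krein's spectral shift function, for a trace class perturbation
of arbitrary sign, as an averaged index of a pair of spectral projections.
Poisson's formula, used twice, writes the $\Xi$ operator at a nonreal
spectral parameter as an average of these projections, and Tonelli's theorem
converts the trace of such an average into the average of the index. The
existence of the spectral shift function is obtained at the same time. The
two trindex formulas of Gesztesy and Makarov follow from the same argument.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We begin with notation. Throughout, $\calH$ is a complex separable Hilbert
space with identity $I$ and scalar product linear in the second factor, and
$\bbC_+$ is the open upper half-plane. We write $\calB(\calH)$,
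$\calB_\infty(\calH)$, $\calB_2(\calH)$, $\calB_1(\calH)$ for the bounded,
compact, Hilbert--Schmidt, and trace class operators, and $\|\cdot\|_p$ for
the norm of $\calB_p(\calH)$. An operator $T\in\calB(\calH)$ is dissipative
if $\Im(T)\geq0$; ``invertible'' means boundedly invertible. All projections
are orthogonal, $P^\perp=I-P$, and $E_X(\cdot)$ is the spectral measure of
$X=X^*$. Measurability of operator families, and their integrals with respect
to probability measures, are understood weakly. Since $\calH$ is separable,
bounded Borel functions of a measurable self-adjoint family are measurable.
Finally,
\begin{equation}\label{1.1}
d\omega_z(x)=\frac1\pi\,\frac{\Im(z)\,dx}{|x-z|^2},\quad z\in\bbC_+,
\end{equation}
is the Poisson probability measure on $\bbR$. In particular,
$d\omega_i(t)=\pi^{-1}(1+t^2)^{-1}dt$.

Let $H_0$ be self-adjoint and $H=H_0+KJK^*$, where $K\in\calB_2(\calH)$ and
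$J=J^*=J^{-1}$. Krein's spectral shift function $\xi(\cdot,H_0,H)$ is the
unique element of $L^1(\bbR)$ with
\begin{equation}\label{1.2}
\tr\big((H-z)^{-1}-(H_0-z)^{-1}\big)
=-\int_\bbR d\lambda\,\frac{\xi(\lambda,H_0,H)}{(\lambda-z)^2},
\quad z\in\bbC\backslash\bbR.
\end{equation}
Let $A(\lambda)$ and $B(\lambda)$ be the real and imaginary parts of
$K^*(H_0-\lambda-i0)^{-1}K$. The main theorem of Gesztesy and Makarov
\cite[Theorem~5.5]{GM00} states that for a.e.\ $\lambda\in\bbR$,
\begin{equation}\label{1.3}
\xi(\lambda,H_0,H)=\frac1\pi\int_\bbR dt\,
\frac{\ind\big(E_{J+A(\lambda)+tB(\lambda)}((-\infty,0)),
E_J((-\infty,0))\big)}{1+t^2}.
\end{equation}
Our purpose is a short proof of \eqref{1.3} in full generality
(Theorem~\ref{t4.3}).

The proof rests on two observations. Put $\Phi(z)=J+K^*(H_0-z)^{-1}K$ and
$\Xi(T)=\pi^{-1}\Im(\log(T))$, and call the two projections in \eqref{1.3}
$P(\lambda,t)$ and $Q$. First, Poisson's formula in each of the variables
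$\lambda$ and $t$ gives the operator identity
\begin{equation}\label{1.4}
\Xi(\Phi(z))=\int_{\bbR^2}d\omega_z(\lambda)\,d\omega_i(t)\,P(\lambda,t),
\quad z\in\bbC_+.
\end{equation}
Second, for every projection $P$, the diagonal blocks of $P-Q$ on
$\ran(Q^\perp)$ and $\ran(Q)$ are nonnegative and nonpositive, respectively,
and their traces, when finite, add up to $\ind(P,Q)$. So even though
$P(\lambda,t)-Q$ need not be trace class, Tonelli's theorem turns
\eqref{1.4} into
\begin{equation}\label{1.5}
\tr\big(\Xi(\Phi(z))-Q\big)
=\int_{\bbR^2}d\omega_z(\lambda)\,d\omega_i(t)\,\ind(P(\lambda,t),Q).
\end{equation}
This is \eqref{1.3} integrated against the Poisson kernel.

Section~\ref{s2} proves the second observation, and Section~\ref{s3}
contains what is needed for the first. They are combined in
Section~\ref{s4}, which completes the proof of \eqref{1.3}. Beyond textbook
facts we use only the classical theorem that $A(\lambda)$ and $B(\lambda)$
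exist a.e., which is needed to state \eqref{1.3}. In particular, the existence
of $\xi$ is not assumed. Section~\ref{s5} derives the other two principal
results of \cite{GM00}, the formula for a trindex as an averaged index
\cite[Theorem~4.10]{GM00} and the formula for $\xi$ as a trindex
\cite[Theorem~5.3]{GM00}.

We close with a comparison to earlier work. The spectral shift function is due
to Lifshits \cite{Li52} and Krein \cite{Kr53}, and the case $J=\pm I$ of
\eqref{1.3} to Pushnitski \cite{Pu98}. The proof in \cite{GM00} evaluates a
trindex as a sum of arctangents of eigenvalues and compares the result with a
count of eigenvalue crossings. It then reaches $\xi$ by finite-rank
approximation and a continuity theorem for the trindex. The only other proof
of \eqref{1.3} known to us is Pushnitski's \cite{Pu01}. It constructs a
spectral flow for unitary operators by means of covering spaces and relates it
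to both sides of \eqref{1.3}. (It also yields an extension to relatively trace
class perturbations, which we do not consider.) The proof below needs no
eigenvalue crossings or spectral flow, no determinants, no approximation of
the perturbation, and no continuity property of the index. It takes no limit
of a trace as $z$ approaches the real axis.

Several ingredients are known, and we include their short proofs.
Lemma~\ref{l2.1} can be found in Arveson \cite[Sect.~4]{Ar07}; see also
\cite{KL17}. The operator logarithm and the computations in
Lemmas~\ref{l3.1}, \ref{l3.2}, and \ref{l4.2} follow Gesztesy, Makarov, and
Naboko \cite{GMN99} and \cite{GM00}. Taking traces in a Poisson integral by
positivity is the method of \cite{GMN99}, building on Carey \cite{Ca76};
there the positive and negative parts of the perturbation are treated
separately, and no index appears. Harmonic functions also underlie the proof
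of Krein's theorem in \cite{Bo01}. The fact that a Cauchy average replaces a
real coupling constant by an imaginary one is familiar from Lloyd's model
\cite{Ll69}; for its semigroup form see An, Liu, and Lin \cite{ALL23}. What we
add is to perform both averages on operators before taking any trace, and then
to apply Lemma~\ref{l2.2}.

\section{Averages of Projections and the Index}\label{s2}

Following \cite{ASS94}, two projections $P,Q$ form a Fredholm pair if
$QP\colon\ran(P)\to\ran(Q)$ is a Fredholm operator, and $\ind(P,Q)$ denotes the
index of this operator. For arbitrary projections we set
\begin{equation}\label{2.1}
a(P,Q)=\tr(Q^\perp PQ^\perp),\qquad b(P,Q)=\tr(QP^\perp Q).
\end{equation}
These are traces of nonnegative operators and take values in $[0,\infty]$.

\begin{lemma}\label{l2.1}
If $a(P,Q)$ and $b(P,Q)$ are finite, then $(P,Q)$ is a Fredholm pair and
$\ind(P,Q)=a(P,Q)-b(P,Q)$.
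\end{lemma}

\begin{proof}
Let $W=QP\colon\ran(P)\to\ran(Q)$. On $\ran(P)$ the operator
$I-W^*W=PQ^\perp P\geq0$ has trace $\|Q^\perp P\|_2^2=a(P,Q)$. On $\ran(Q)$
the operator $I-WW^*=QP^\perp Q\geq0$ has trace $b(P,Q)$. Both are therefore
compact, so $W$ is Fredholm. By the polar decomposition, the parts of $W^*W$
and $WW^*$ orthogonal to their kernels are unitarily equivalent. Their
contributions to the two traces cancel, which leaves
$a(P,Q)-b(P,Q)=\dim(\ker(W))-\dim(\ker(W^*))$.
\end{proof}

\begin{lemma}\label{l2.2}
Let $P(\cdot)$ be a measurable family of projections on a probability space
$(\Omega,\nu)$ and $Y=\int_\Omega d\nu(\alpha)\,P(\alpha)$. Suppose $Q$ is a
projection with $(Y-Q)\in\calB_1(\calH)$. Then $(P(\alpha),Q)$ is a Fredholm
pair for a.e.\ $\alpha$, its index is measurable, and
\begin{align}
\int_\Omega d\nu(\alpha)\,|\ind(P(\alpha),Q)|&\leq\|Y-Q\|_1,\label{2.2}\\
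\int_\Omega d\nu(\alpha)\,\ind(P(\alpha),Q)&=\tr(Y-Q).\label{2.3}
\end{align}
\end{lemma}

\begin{proof}
The nonnegative operators $Q^\perp P(\alpha)Q^\perp$ and
$QP(\alpha)^\perp Q$ have the averages $Q^\perp(Y-Q)Q^\perp$ and $-Q(Y-Q)Q$.
Summing diagonal matrix elements in an orthonormal basis, Tonelli's theorem
gives
\begin{equation}\label{2.4}
\begin{aligned}
\int_\Omega d\nu(\alpha)\,a(P(\alpha),Q)&=\tr(Q^\perp(Y-Q)),\\
\int_\Omega d\nu(\alpha)\,b(P(\alpha),Q)&=-\tr(Q(Y-Q)).
\end{aligned}
\end{equation}
The right-hand sides are finite, so Lemma~\ref{l2.1} applies for a.e.\
$\alpha$. Subtracting the two identities gives \eqref{2.3}. Adding them gives
\eqref{2.2}, since $|a-b|\leq a+b$ and $Q^\perp-Q$ is unitary.
\end{proof}

\section{The $\Xi$ Operator as an Average}\label{s3}

Let $T$ be dissipative and $s>0$. Since $\Im(T+is)\geq sI$, the operator
$T+is$ is invertible and $\|(T+is)^{-1}\|\leq s^{-1}$. If $T$ itself is
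invertible, then the identity $(T+is)^{-1}=T^{-1}(I-is(T+is)^{-1})$ improves
this to
\begin{equation}\label{3.1}
\|(T+is)^{-1}\|\leq\min(2\|T^{-1}\|,s^{-1}).
\end{equation}
For such $T$ one defines, as in \cite{GMN99}, \cite{GM00},
\begin{align}
\log(T)&=-i\int_0^\infty ds\,\big((T+is)^{-1}-(1+is)^{-1}I\big),\label{3.2}\\
\Xi(T)&=\frac1\pi\Im(\log(T))
=\frac12I-\frac1\pi\int_0^\infty ds\,\Re\big((T+is)^{-1}\big).\label{3.3}
\end{align}
The integrals converge in norm by \eqref{3.1} and the resolvent identity.

\begin{lemma}\label{l3.1}
Let $T_1,T_2$ be dissipative and invertible, with $\|T_j^{-1}\|\leq m$,
$j=1,2$, and $(T_1-T_2)\in\calB_1(\calH)$. Then
$(\log(T_1)-\log(T_2))\in\calB_1(\calH)$ and
\begin{equation}\label{3.4}
\pi\|\Xi(T_1)-\Xi(T_2)\|_1\leq\|\log(T_1)-\log(T_2)\|_1\leq4m\|T_1-T_2\|_1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.1} and the resolvent identity,
\begin{equation}\label{3.5}
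\|(T_1+is)^{-1}-(T_2+is)^{-1}\|_1\leq\min(4m^2,s^{-2})\,\|T_1-T_2\|_1.
\end{equation}
Now integrate over $s>0$.
\end{proof}

\begin{lemma}\label{l3.2}
Let $T$ be dissipative and invertible. Let $X(\cdot)$ be a measurable family of
bounded self-adjoint operators on a probability space $(\Omega,\nu)$ such that
\begin{equation}\label{3.6}
(T+is)^{-1}=\int_\Omega d\nu(\alpha)\,(X(\alpha)+is)^{-1},\quad s>0.
\end{equation}
Then $\ker(X(\alpha))=\{0\}$ for a.e.\ $\alpha$ and
\begin{equation}\label{3.7}
\Xi(T)=\int_\Omega d\nu(\alpha)\,E_{X(\alpha)}((-\infty,0)).
\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $f$, consider the probability measure
$\sigma(\cdot)=\int_\Omega d\nu(\alpha)\,(f,E_{X(\alpha)}(\cdot)f)$ on $\bbR$.
By \eqref{3.6}, $(f,(T+is)^{-1}f)=\int_\bbR d\sigma(x)\,(x+is)^{-1}$.
Taking imaginary parts and using \eqref{3.1} gives
$\sigma(\{0\})\leq2s\|T^{-1}\|$ for all $s>0$, so $\sigma(\{0\})=0$. Letting
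$f$ run through an orthonormal basis proves the first claim. Taking real parts
and using \eqref{3.3} gives
\begin{align*}
(f,\Xi(T)f)
&=\frac12-\frac1\pi\int_0^\infty ds\int_\bbR d\sigma(x)\,\frac{x}{x^2+s^2}\\
&=\frac12-\frac12\int_\bbR d\sigma(x)\,\sgn(x)=\sigma((-\infty,0)).
\end{align*}
Fubini's theorem applies because $\int_0^\infty ds\,|x|(x^2+s^2)^{-1}\leq\pi/2$.
\end{proof}

If $\Omega$ is a single point, \eqref{3.7} reads
\begin{equation}\label{3.8}
\Xi(X)=E_X((-\infty,0))
\end{equation}
for invertible $X=X^*$. As in \cite{GM00}, we use the notation \eqref{3.8} for
all bounded self-adjoint $X$. Representations of the form \eqref{3.6} are
supplied by Poisson's formula.

\begin{lemma}\label{l3.3}
Let $M\colon\bbC_+\to\calB(\calH)$ be analytic with dissipative values. Suppose
that the norm limit $M(x+i0)=\nlim_{\varepsilon\downarrow0}M(x+i\varepsilon)$
exists for a.e.\ $x\in\bbR$. Then
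\begin{equation}\label{3.9}
(M(z)+is)^{-1}=\int_\bbR d\omega_z(x)\,(M(x+i0)+is)^{-1},
\quad z\in\bbC_+,\ s>0.
\end{equation}
In particular, if $X=X^*$ and $B\geq0$ are bounded, then
\begin{equation}\label{3.10}
(X+iB+is)^{-1}=\int_\bbR d\omega_i(t)\,(X+tB+is)^{-1},\quad s>0.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in\calH$, the function $z\mapsto(f,(M(z)+is)^{-1}f)$ is analytic in
$\bbC_+$ and bounded by $s^{-1}\|f\|^2$. Hence it is the Poisson integral of
its boundary values, which equal $(f,(M(x+i0)+is)^{-1}f)$ by continuity of
inversion. For \eqref{3.10} take $M(z)=X+zB$ and $z=i$.
\end{proof}

\section{The Spectral Shift Function as an Averaged Index}\label{s4}

\begin{hypothesis}\label{h4.1}
The operator $H_0$ is self-adjoint in $\calH$, possibly unbounded,
$K\in\calB_2(\calH)$, and $J=J^*=J^{-1}\in\calB(\calH)$. Moreover, $V=KJK^*$
and $H=H_0+V$ on $\dom(H_0)$.
\end{hypothesis}

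For $z\in\bbC_+$ write $R_0(z)=(H_0-z)^{-1}$, $R(z)=(H-z)^{-1}$, and
$\Phi(z)=J+K^*R_0(z)K$. Then $\Phi(z)$ is dissipative and $\Phi-J$ is analytic
in trace norm. Multiplying out and using $R_0-R=R_0VR=RVR_0$, one checks that
\begin{equation}\label{4.1}
\Phi(z)^{-1}=J-JK^*R(z)KJ.
\end{equation}
Consequently,
\begin{equation}\label{4.2}
\|\Phi(z)-J\|_1\leq\frac{\|K\|_2^2}{\Im(z)},\qquad
\|\Phi(z)^{-1}\|\leq1+\frac{\|K\|^2}{\Im(z)}.
\end{equation}
By the theorem of de Branges \cite{dB62} and Birman and Entina \cite{BE67},
for $H_0=H_0^*$ and $K\in\calB_2(\calH)$ the norm limits
\begin{equation}\label{4.3}
A(\lambda)=\nlim_{\varepsilon\downarrow0}\Re(K^*R_0(\lambda+i\varepsilon)K),
\quad
B(\lambda)=\nlim_{\varepsilon\downarrow0}\Im(K^*R_0(\lambda+i\varepsilon)K)
\end{equation}
exist for a.e.\ $\lambda\in\bbR$. They are compact and measurable in
$\lambda$, and $B(\lambda)\geq0$. On the exceptional null set we put
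$A(\lambda)=B(\lambda)=0$.

\begin{lemma}\label{l4.2}
Assume Hypothesis~\ref{h4.1}. Then $L(z)=\tr(\log(\Phi(z))-\log(J))$ is
analytic in $\bbC_+$ and $L'(z)=\tr(R_0(z)-R(z))$.
\end{lemma}

\begin{proof}
We have $L(z)=-i\int_0^\infty ds\,\tr((\Phi(z)+is)^{-1}-(J+is)^{-1})$. The
integrand is analytic in $z$, and by \eqref{3.5} and \eqref{4.2} it has an
integrable majorant, locally uniformly in $z$. Thus one may differentiate
under the integral:
\[
L'=i\int_0^\infty ds\,\tr\big((\Phi+is)^{-2}\Phi'\big)
=\tr(\Phi^{-1}K^*R_0^2K)=\tr(R_0K\Phi^{-1}K^*R_0).
\]
By \eqref{4.1}, the last operator equals $R_0(V-VRV)R_0=RVR_0=R_0-R$.
\end{proof}

\begin{theorem}[Gesztesy and Makarov \cite{GM00}]\label{t4.3}
Assume Hypothesis~\ref{h4.1} and let
\[
P(\lambda,t)=E_{J+A(\lambda)+tB(\lambda)}((-\infty,0)),\qquad
Q=E_J((-\infty,0)).
\]
Then the integral
\begin{equation}\label{4.4}
\eta(\lambda)=\frac1\pi\int_\bbR dt\,\frac{\ind(P(\lambda,t),Q)}{1+t^2}
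\end{equation}
converges absolutely for a.e.\ $\lambda\in\bbR$, and $\eta$ belongs to
$L^1(\bbR)$ and satisfies \eqref{1.2}. That is,
$\xi(\lambda,H_0,H)=\eta(\lambda)$ for a.e.\ $\lambda\in\bbR$.
\end{theorem}

\begin{proof}
Fix $z\in\bbC_+$. Applying first \eqref{3.9} to $\Phi$ and then \eqref{3.10}
to its boundary values, we obtain
\begin{equation}\label{4.5}
(\Phi(z)+is)^{-1}=\int_{\bbR^2}d\omega_z(\lambda)\,d\omega_i(t)\,
(J+A(\lambda)+tB(\lambda)+is)^{-1},\quad s>0.
\end{equation}
By Lemma~\ref{l3.2}, $\Xi(\Phi(z))$ is the average of $P(\lambda,t)$ with
respect to $\omega_z\otimes\omega_i$. By Lemma~\ref{l3.1}, it differs from
$\Xi(J)=Q$ by a trace class operator. Hence Lemma~\ref{l2.2} applies. Together
with Fubini's theorem, it shows that \eqref{4.4} converges absolutely for
a.e.\ $\lambda$ and that
\begin{equation}\label{4.6}
\int_\bbR d\omega_z(\lambda)\,\eta(\lambda)
=\tr\big(\Xi(\Phi(z))-Q\big)=\frac1\pi\Im(L(z)).
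\end{equation}
For $z=iy$, the estimates \eqref{2.2}, \eqref{3.4}, and \eqref{4.2} give
\[
\int_\bbR d\lambda\,\frac{y^2|\eta(\lambda)|}{\lambda^2+y^2}
\leq\pi y\,\|\Xi(\Phi(iy))-Q\|_1\leq4\big(1+y^{-1}\|K\|^2\big)\|K\|_2^2,
\]
and letting $y\uparrow\infty$ shows that $\eta\in L^1(\bbR)$. Now \eqref{4.6}
says that the analytic functions $L(z)$ and
$\int_\bbR d\lambda\,\eta(\lambda)(\lambda-z)^{-1}$ have the same imaginary
part in $\bbC_+$. They therefore have the same derivative. By
Lemma~\ref{l4.2} this is \eqref{1.2} for $z\in\bbC_+$, and complex conjugation
gives the case $\Im(z)<0$.
\end{proof}

\section{Applications to the Trindex}\label{s5}

In \cite{GM00}, formula \eqref{1.3} is deduced from two statements about the
trindex. We now recover both. Two standard facts will be used
(cf.\ \cite{ASS94} for the first).

(a) If $P-P'$ is compact and $(P',Q)$ is a Fredholm pair, then so are $(P,P')$
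and $(P,Q)$, and
\begin{equation}\label{5.1}
\ind(P,Q)=\ind(P,P')+\ind(P',Q).
\end{equation}
Indeed, $PP'$ inverts $P'P\colon\ran(P)\to\ran(P')$ modulo compact operators,
and $QP-(QP')(P'P)=Q(P-P')P$ is compact.

(b) If $X,X_0$ are bounded and self-adjoint, $X_0$ is invertible, and $X-X_0$
is compact, then $\Xi(X)-\Xi(X_0)$ is compact. Indeed, by Weyl's theorem both
spectra miss an interval $(-\delta,0)$. The difference thus equals
$g(X)-g(X_0)$ for a continuous function $g$, which can be approximated by
polynomials. In particular, the index in \eqref{4.4} is defined for every $t$.

Let $Y\in\calB(\calH)$ and let $Q$ be a projection. If some projection $P$
forms a Fredholm pair with $Q$ and satisfies $(Y-P)\in\calB_1(\calH)$, one says,
following \cite{GM00}, that $(Y,Q)$ has the trindex
\begin{equation}\label{5.2}
\trind(Y,Q)=\tr(Y-P)+\ind(P,Q).
\end{equation}
A second admissible projection $P'$ gives the same value by \eqref{5.1}, since
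$\tr(P-P')=\ind(P,P')$ by Lemma~\ref{l2.2} with $\Omega$ a single point.

\begin{hypothesis}\label{h5.1}
The operators $S\in\calB(\calH)$ and $A\in\calB_\infty(\calH)$ are
self-adjoint, $0\leq B\in\calB_1(\calH)$, and there is a real $\tau_0$ for
which $S+A+\tau_0B$ is invertible.
\end{hypothesis}

\begin{theorem}\label{t5.2}
Assume Hypothesis~\ref{h5.1}. Then $S+A+iB$ is invertible, the trindex below
exists, and
\begin{equation}\label{5.3}
\trind(\Xi(S+A+iB),\Xi(S))
=\frac1\pi\int_\bbR dt\,\frac{\ind(\Xi(S+A+tB),\Xi(S))}{1+t^2},
\end{equation}
with an absolutely convergent integral.
\end{theorem}

\begin{proof}
Put $T=S+A+iB$, $X_0=S+A+\tau_0B$, and $P=\Xi(X_0)$. If $Tf=0$, then
$(f,Bf)=\Im(f,Tf)=0$, so $Bf=0$, $X_0f=0$, and $f=0$. Since $T-X_0$ is trace
class, $T$ is invertible by the Fredholm alternative, and
$(\Xi(T)-P)\in\calB_1(\calH)$ by Lemma~\ref{l3.1}. By \eqref{3.10} and
Lemma~\ref{l3.2},
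\[
\Xi(T)=\int_\bbR d\omega_i(t)\,\Xi(S+A+tB),
\]
so Lemma~\ref{l2.2} yields
\[
\tr(\Xi(T)-P)=\int_\bbR d\omega_i(t)\,\ind(\Xi(S+A+tB),P).
\]
By (b), both $\Xi(S)$ and $\Xi(S+A+tB)$ differ from $P$ by compact operators.
Adding $\ind(P,\Xi(S))$ to both sides and using \eqref{5.1} and \eqref{5.2}
proves \eqref{5.3}.
\end{proof}

\begin{corollary}\label{c5.3}
Assume Hypothesis~\ref{h4.1}. Then for a.e.\ $\lambda\in\bbR$,
\begin{equation}\label{5.4}
\xi(\lambda,H_0,H)=\trind\big(\Xi(J+K^*(H_0-\lambda-i0)^{-1}K),\Xi(J)\big).
\end{equation}
\end{corollary}

\begin{proof}
By Theorems~\ref{t4.3} and \ref{t5.2}, it suffices to verify
Hypothesis~\ref{h5.1} for the triple $(J,A(\lambda),B(\lambda))$ for a.e.\
$\lambda$. The spectral theorem gives
$\int_\bbR d\lambda\,\tr(\Im(\Phi(\lambda+i\varepsilon)))=\pi\|K\|_2^2$ for
$\varepsilon>0$, so $\tr(B(\lambda))<\infty$ a.e.\ by Fatou's lemma. By
\eqref{4.5} and Lemma~\ref{l3.2}, $J+A(\lambda)+tB(\lambda)$ is injective for
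a.e.\ $(\lambda,t)$. As a compact perturbation of $J$, it is then invertible.
\end{proof}

\begin{remark}\label{r5.4}
Theorem~\ref{t4.3} comes from the difference of the two identities
\eqref{2.4}. Their sum gives the identity
\begin{equation}\label{5.5}
\int_{\bbR^2}d\lambda\,d\omega_i(t)\,\|P(\lambda,t)-Q\|_2^2=\|K\|_2^2.
\end{equation}
To see this, note that $a(P,Q)+b(P,Q)=\|P-Q\|_2^2$ and $Q^\perp-Q=J$. Hence,
for $y>0$,
\begin{align*}
&\int_{\bbR^2}d\lambda\,d\omega_i(t)\,
\frac{y^2\|P(\lambda,t)-Q\|_2^2}{\lambda^2+y^2}
=\pi y\tr\big(J(\Xi(\Phi(iy))-Q)\big)\\
&\quad=\Im\Big(i\int_0^\infty ds\,
\tr\big(J(\Phi(iy)+is)^{-1}\,y(\Phi(iy)-J)\,(J+is)^{-1}\big)\Big).
\end{align*}
As $y\uparrow\infty$, $yR_0(iy)\to iI$ strongly, so
$y(\Phi(iy)-J)\to iK^*K$ in trace norm. Since
$i\int_0^\infty ds\,J(J+is)^{-2}=I$, monotone convergence on the left and
dominated convergence on the right prove \eqref{5.5}. By Lemma~\ref{l2.1},
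$|\ind(P,Q)|\leq\|P-Q\|_2^2$. Thus, choosing $K=|V|^{1/2}$ and $J=\sgn(V)$ with
$\sgn(0)=1$, we also recover Krein's bound
$\|\xi(\cdot,H_0,H)\|_{L^1(\bbR)}\leq\|V\|_1$.
\end{remark}

\end{document}
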